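\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The zero capillarity limit for the Euler-Korteweg system\\ when the sound speed vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audiard and Vassenet justified the BKW expansion of the Euler-Korteweg system on $\R^d$ when the sound speed is positive, that is $g'>0$. We remove this hypothesis. The expansion holds at any order, in any dimension, with general capillarity and with vorticity, as soon as $g'\geq0$ and the functions $\eta/(g'+\eta)$, $\eta>0$, are bounded in $BV_{\mathrm{loc}}$. The limit system is then only weakly hyperbolic, and its local well-posedness is part of the result.

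For analytic pressure laws it follows that the limit holds for all smooth data if and only if the pressure is nondecreasing. This includes the critical van der Waals isotherm. For smooth laws we show that the $BV$ bound cannot be relaxed to any unbounded rate, however slow.
\end{abstract}

\section{Introduction}
An inviscid capillary fluid of density $\rho$ and velocity $u$ obeys the Euler-Korteweg system
\begin{equation}\label{EK}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_tu+u\cdot\n u+\n g(\rho)=\e^2\n\big(K(\rho)\Delta\rho+\frac12K'(\rho)|\n\rho|^2\big),
\end{array}\right.\quad x\in\R^d,\ t\geq 0.
\end{equation}
The functions $g$ and $K>0$ are smooth on an open interval $J\subset(0,\infty)$, in which all densities take their values. The pressure $p$ is given by $p'=\rho g'$, and the sound speed is $\sqrt{\rho g'}$. For $\e=0$ one finds the Euler equations
\begin{equation}\label{Euler}
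\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tu+u\cdot\n u+\n g(\rho)=0.
\end{equation}
We set $V=(\rho,u)$, write \eqref{EK} as $\cF_\e(V)=0$, and consider solutions that tend at infinity to $V_\infty=(\rho_\infty,0)$, $\rho_\infty\in J$. The BKW method looks for $V^{\app}=\sum_0^N\e^kV^k$ such that $\cF_\e(V^{\app})=O(\e^{N+1})$. The term $V^0$ must solve \eqref{Euler}, and the next ones solve linearized Euler equations
\begin{equation}\label{cascade}
\cF_0'(V^0)V^k=F^k(V^0,\dots,V^{k-1}),\qquad k\geq1.
\end{equation}
We ask for which pressure laws this expansion describes the solutions of \eqref{EK} with Sobolev data.

\paragraph{The strictly hyperbolic case}
For fixed $\e>0$, \eqref{EK} is locally well-posed whatever the sign of $g'$, by the work of Benzoni-Gavage, Danchin and Descombes \cite{BDD}. For $g'>0$, estimates that are uniform in small parameters were obtained by Benzoni-Gavage and Chiron \cite{BC}, and the limit $\e\to0$ of weak solutions was studied by relative energy in \cite{GT,AnCa}. The result that we extend is the following \cite[Theorem 1.3]{AV}.

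\begin{theo}[Audiard-Vassenet]\label{thAV}
Let $n>d/2+4+[3N/2]$, with $n-[3N/2]-3$ even. Consider data $\sum_0^N\e^kV_0^k$, where $V^0_0\in V_\infty+H^n$ and $V_0^k\in H^{n-[3k/2]}$ for $k\geq1$, and assume $g'(\rho_0^0)\geq c>0$. Then for small $\e$ the solution of \eqref{EK} exists on a fixed interval $[0,T]$, and differs from $V^{\app}$ by $O(\e^{N+1})$ in $L^\infty([0,T],H^{n-[3N/2]-3})$.
\end{theo}

\paragraph{The Schr\"odinger case}
When $K=1/(4\rho)$ and $u$ is a gradient, \eqref{EK} is the fluid form of the equation $i\e\partial_t\Psi+\frac{\e^2}{2}\Delta\Psi=g(|\Psi|^2)\Psi$. G\'erard \cite{Ge} justified the semi-classical limit for analytic data, and Grenier \cite{Gr} for Sobolev data and $g'>0$. Alazard and Carles \cite{AlCa} and Chiron and Rousset \cite{CR} allow $g'$ to vanish at $\rho=0$. That degeneracy is of a special kind, because vacuum is transported by the flow. If $g'$ vanishes at a positive density, particles can cross this density, and the material derivative of $\log g'(\rho)$ is unbounded. We know of no result for Sobolev data that allows such crossings, even for the Schr\"odinger equation.

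\paragraph{Weakly hyperbolic equations}
Where $g'<0$ the system \eqref{Euler} is not hyperbolic, and it is ill-posed \cite{Me,LNT}. The remaining case is $g'\geq0$. Its linear model is the wave equation $\partial_t^2w=a\,\partial_x^2w$ with $a\geq0$. This equation is well-posed in $C^\infty$, with a loss of derivatives, if $a$ is analytic (Nishitani \cite{Ni}, see also Colombini, Jannelli and Spagnolo \cite{CJS}). Colombini and Spagnolo \cite{CS} showed that it can be ill-posed if $a$ is smooth and oscillates too much. In our problem the coefficient is $g'(\rho(t,x))$, which is not analytic even when $g$ is.

The closest nonlinear result that we know is due to Manfrin \cite{Ma}, who solved the scalar equation $\partial_t^2w=a(w)\Delta w$ in $C^\infty$ for analytic $a\geq0$. We take from this line of work the idea that a quasi-linear equation can limit the oscillations of its own coefficient.

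\paragraph{Main results}
For a compact interval $I\subset J$ and $\eta>0$, let
\[
\cV_I(\eta)=\int_I\frac{\eta\,|g''|}{(g'+\eta)^2}\,d\rho
\]
be the total variation of $\eta/(g'+\eta)$ on $I$. Our assumption is
\begin{equation}\label{H}\tag{H}
g'\geq0\text{ on }J,\qquad \sup_{\eta>0}\cV_I(\eta)<\infty\ \text{ for every compact interval } I\subset J.
\end{equation}
An interval where $g'$ is monotone contributes at most $1$ to $\cV_I$, and a compact interval where $g'>0$ contributes a bounded amount. So \eqref{H} holds if $g'>0$, if $g'\geq0$ has only zeros of finite order, and if $g'\geq0$ is piecewise monotone. The last case allows flat zeros and intervals of constant pressure.

\begin{prop}[Existence of the expansion]\label{existapp}
Assume \eqref{H}, and let $I_0\subset J$ be a compact interval. There is an integer $L=L(d,g,I_0)$ with the following property. Let $N\in\N$ and $n\geq2N+2L$ be integers, let $V^0_0\in V_\infty+H^n$ have density in $I_0$, and let $V^1_0,\dots,V_0^N\in H^n$. Then there is $T>0$ such that \eqref{Euler} and \eqref{cascade} have unique solutions with these data,
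\[
V^0\in V_\infty+C([0,T],H^{n-L}),\qquad V^k\in C([0,T],H^{n-2k-L}),\quad 1\leq k\leq N.
\]
The time $T$ depends on the data only through $I_0$ and a bound on $\|V_0^0-V_\infty\|_{H^L}$.
\end{prop}

\begin{theo}[Convergence of the expansion]\label{main}
In Proposition \ref{existapp}, $L$ and $T$ can be chosen so that the following holds. Let $V_\e$ be the solution of \eqref{EK} with
\[
V_\e|_{t=0}=\sum_{k=0}^N\e^kV_0^k+O(\e^{N+1})\quad\text{in }H^n.
\]
For $\e$ small enough, $V_\e$ exists on $[0,T]$ and
\[
\Big\|V_\e-\sum_{k=0}^N\e^kV^k\Big\|_{L^\infty([0,T],H^{n-2N-L})}=O(\e^{N+1}).
\]
If the hypotheses hold for every $n$, this estimate holds in every Sobolev space, and $T$ can be any time such that $V^0$ exists in $V_\infty+C([0,T],H^\infty)$.
\end{theo}

One would like to assume only $g'\geq0$. This is not possible, and the bound in \eqref{H} is the best possible.

\begin{theo}[Optimality of the assumption]\label{contre}
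Let $d\geq 1$, $J=(0,\infty)$, $\rho_\infty=1$, and let $\Theta:(0,1]\to[1,\infty)$ tend to infinity at $0$. There are a smooth $g$ with
\[
g'\geq0,\qquad \cV_I(\eta)\leq C\,\Theta(\eta)\quad\text{for all $I$ and all }\eta\leq1,
\]
and a datum $V_0\in V_\infty+H^\infty$, such that \eqref{Euler} has no solution in $W^{1,\infty}([0,T]\times\R^d)$, for any $T>0$.
\end{theo}

For this datum the solutions of \eqref{EK} cannot converge in $C([0,T],H^m)$ with $m>d/2+1$, since the limit would be a Lipschitz solution of \eqref{Euler}. For analytic laws the answer is complete.

\begin{coro}\label{analytique}
Let $g$ be real analytic on $J$. The following are equivalent:
\begin{enumerate}
\item $g'\geq0$ on $J$.
\item For every datum in $V_\infty+H^\infty$ there is $T>0$ such that the solutions of \eqref{EK} exist on $[0,T]$ for small $\e$, and converge in $V_\infty+C([0,T],H^\infty)$ as $\e\to0$.
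\end{enumerate}
\end{coro}

\begin{rmq}
For the van der Waals law $p=8\vartheta\rho/(3-\rho)-3\rho^2$ on $J=(0,3)$, the limit thus holds for all smooth data exactly when the reduced temperature satisfies $\vartheta\geq1$. At $\vartheta=1$ one has $p'=6(\rho-1)^2(4-\rho)/(3-\rho)^2$, so Theorem \ref{thAV} does not apply to data that reach the critical density.
\end{rmq}

\begin{rmq}
When $g'>0$, Theorem \ref{thAV} loses fewer derivatives than Theorem \ref{main}. Two derivatives per power of $\e$ is the natural count once $g'$ vanishes, since the linearization of \eqref{EK} at such a constant state is $\partial_t^2r+\e^2\rho K\Delta^2r=0$. We have not optimized $L$. Theorem \ref{contre} shows that \eqref{H} is optimal among conditions on the size of $\cV_I$. We do not claim that it is necessary for each individual smooth $g$.
\end{rmq}

\paragraph{Plan of the paper}
Section \ref{secnot} introduces weighted Littlewood-Paley norms. Section \ref{secH} proves Proposition \ref{existapp} and Theorem \ref{main}. The starting point is that, without pressure, the specific volume of a particle is a polynomial of degree at most $d$ in time. Where the sound speed is small, enough of this property survives to bound the number of oscillations of $\rho$ along every curve that sound can follow. An optimal control problem turns this bound into a weight for each frequency, and the weights give energy estimates that are uniform in $\e$. Frequency dependent energies for degenerate wave equations go back to \cite{CJS}, and their use with a dyadic decomposition to Colombini and Lerner \cite{CL}. Section \ref{secsans} proves Theorem \ref{contre} and Corollary \ref{analytique}.

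\section{Notations, functional settings}\label{secnot}
We write $a\lesssim b$ for $a\leq Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Constants never depend on $\e$, on $t$ or on the frequency. We set $D=\partial_t+u\cdot\n$. Unless stated otherwise, $g',g'',K$ are evaluated at $\rho$. The Sobolev norms, weighted or not, of a state $V$ are those of $V-V_\infty$.

\paragraph{Two known facts}
Let $\e>0$ and $s>d/2+1$. By \cite{BDD}, for any smooth $g$, a datum in $V_\infty+H^{s+1}\times H^s$ generates a unique maximal solution of \eqref{EK}, continuous in this space. It persists as long as $\rho$ stays in a compact subset of $J$ and $V$ is bounded in $W^{2,\infty}$.

If $g'\geq0$ on $J$ and $I\subset J$ is compact, Glaeser's inequality \cite{Gl} reads
\begin{equation}\label{glaeser}
|g''|\leq C\sqrt{g'}\quad\text{on }I.
\end{equation}

\paragraph{Functional spaces}
Let $1=\sum_\la\Delta_\la$, $\la=1,2,4,\dots$, be a Littlewood-Paley decomposition. The symbol of $\Delta_\la$ is supported in $|\xi|\leq2\la$, and also in $|\xi|\geq\la/2$ if $\la\geq2$. Fix an integer $\ell$. A family of functions $w=(w_\la)$ on $\R^d$ is \emph{temperate of order $\ell$} if
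\[
\la^{-\ell}\lesssim w_\la\lesssim\la^\ell,\qquad w_\la(x)\lesssim(1+\la|x-y|)^\ell\,w_\mu(y)\quad\text{for }\la/4\leq\mu\leq4\la.
\]
We set $\|f\|_w^2=\sum_\la\|w_\la\Delta_\la f\|_{L^2}^2$, so that $\|f\|_{H^{-\ell}}\lesssim\|f\|_w$. These are norms of 2-microlocal type, see \cite{Ke}.

We need Bernstein inequalities that hold at each point. For this we use a Hilbertian version of Peetre's maximal function. Let $\mathcal H=L^2(\R^d,\langle y\rangle^{-2(\ell+d+3)}dy)$, with norm denoted by $|\cdot|$, and set
\[
T_\la f(x)=\big(y\mapsto\Delta_\la f(x+y/\la)\big)\in\mathcal H.
\]
The operator $T_\la$ is the convolution with an $\mathcal H$-valued kernel of norm $\lesssim\la^d\langle\la x\rangle^{-\ell-d-3}$. As a function of $y$, $T_\la f(x)$ has its spectrum in a fixed ball, and in a fixed annulus if $\la\geq2$. Convolution by a Schwartz function is bounded on $\mathcal H$. Therefore, at every $x$,
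\begin{equation}\label{bern}
|\Delta_\la f|+\la^{-1}|\n T_\la f|\lesssim|T_\la f|,\qquad\text{and}\quad |T_\la f|\lesssim\la^{-1}|\n T_\la f|\ \text{ if }\la\geq2,
\end{equation}
with constants that depend only on $d$ and $\ell$. If $w$ is temperate of order $\ell$, \eqref{bern} and Fubini's theorem give $\|w_\la T_\la f\|_{L^2}\sim\|w_\la\Delta_\la f\|_{L^2}$. Consequently
\begin{equation}\label{deriv}
\sum_{|\alpha|\leq m}\|w_\la\Delta_\la\partial^\alpha f\|_{L^2}\sim\la^m\|w_\la\Delta_\la f\|_{L^2}.
\end{equation}

\begin{lemma}\label{produit}
Let $w,w'$ be temperate of order $\ell$, and let $b$ be bounded in $W^{3\ell+1,\infty}$.
\begin{enumerate}
\item If $|b|w_\la\lesssim w'_\la$, then $\|bf\|_w\lesssim\|f\|_{w'}$.
\item If $|b(x)-b(y)|\,w_\la(y)\lesssim(1+\la|x-y|)^2w'_\la(y)$, then $\sum_\la\|w_\la[T_\la,b]f\|_{L^2}^2\lesssim\|f\|_{w'}^2$.
\end{enumerate}
\end{lemma}
The inequality assumed in the second point always holds for $w'_\la=w_\la/\la$.
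\begin{proof}
Let $f_\la=\sum_{\la/4\leq\mu\leq4\la}\Delta_\mu f$. Then $T_\la(f-f_\la)=0$, and the frequencies of $b$ below $\la/8$ do not contribute to $T_\la(b(f-f_\la))$. Removing them smoothly leaves a function of size $O(\la^{-2\ell-1})$ in $W^{\ell,\infty}$. Hence
\[
\|w_\la T_\la(b(f-f_\la))\|_{L^2}\lesssim\la^\ell\cdot\la^\ell\cdot\la^{-2\ell-1}\|f\|_{H^{-\ell}}\lesssim\la^{-1}\|f\|_{w'},
\]
which is square summable. It remains to bound $w_\la|T_\la(bf_\la)|$ in the first case, and $w_\la|[T_\la,b]f_\la|$ in the second. By the kernel bound and the temperance of $w$, each is at most
\[
C\int\la^d\langle\la(x-y)\rangle^{-d-1}w'_\la(y)|f_\la(y)|\,dy.
\]
Young's inequality and the temperance of $w'$ conclude the proof.
\end{proof}

\section{Analysis under assumption (H)}\label{secH}
We assume \eqref{H}, and fix a compact interval $I\subset J$ that contains $I_0$ in its interior. Constants may depend on $d,g,K,I$. Until Proposition \ref{uniforme}, $V$ is a smooth enough solution of \eqref{EK} on $[0,T]$, and
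\begin{equation}\label{cadre}
0\leq\e\leq1,\qquad T\leq 1,\qquad\rho\in I,\qquad\|V\|_{L^\infty_TW^{4,\infty}}\leq B,\qquad B\geq 1.
\end{equation}
The Euler equations are included as the case $\e=0$.

\subsection{The density along acoustic curves}
Let $\kappa\geq1$ be a parameter. For $\delta>0$ set $c_\delta=\sqrt{g'+\delta^2}$. By \eqref{glaeser}, $|c_\delta'|\leq C$ on $I$, uniformly in $\delta$. A \emph{$\delta$-acoustic curve} is a Lipschitz solution $\gamma:[0,t]\to\R^d$ of
\[
\dot\gamma(s)=u(s,\gamma(s))+\kappa\,c_\delta\big(\rho(s,\gamma(s))\big)\,\omega(s),
\]
where the control $\omega$ is measurable and $|\omega|\leq1$. The next lemma is the key to the paper.

\begin{lemma}\label{oscil}
There are $T_0>0$ and $C$, depending on $B$ and $\kappa$, such that the following holds if $T\leq T_0$ and $\delta\geq\e/\kappa$. For every $\delta$-acoustic curve, $[0,t]$ is a union of at most $d$ intervals, on each of which either $D\rho\geq-Cc_\delta$ all along the curve, or $D\rho\leq Cc_\delta$ all along the curve.
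\end{lemma}
\begin{proof}
Set $G=g(\rho)-\e^2(K\Delta\rho+\frac12K'|\n\rho|^2)$, so that $Du=-\n G$. The matrix $M=\n u$ solves $DM+M^2=-\n^2G$. By \eqref{glaeser},
\[
|\n^2G|\lesssim g'+|g''|+\e^2\lesssim c_\delta.
\]
Define $q_j$ by
\[
P(\sigma):=\rho^{-1}\det(1+\sigma M)=\sum_{j\geq0}q_j\frac{\sigma^j}{j!}.
\]
Thus $q_1=-\rho^{-2}D\rho$ and $q_{d+1}=0$. For small $\sigma$,
\[
(D-\partial_\sigma)\log P=\operatorname{tr}M+\operatorname{tr}\big((1+\sigma M)^{-1}(\sigma DM-M)\big)=-\sigma\operatorname{tr}\big((1+\sigma M)^{-1}\n^2G\big).
\]
Multiplying by $P$ and identifying the powers of $\sigma$, we get $Dq_j=q_{j+1}+O(c_\delta)$. The derivative along the curve is $D+\kappa c_\delta\,\omega\cdot\n$. So, along the curve, $(z_0,\dots,z_d)=(c_\delta,q_1,\dots,q_d)$ solves a linear system
\begin{equation}\label{ode}
\dot z_0=az_1+b_0z_0,\qquad\dot z_j=z_{j+1}+b_jz_0\quad(1\leq j\leq k),\qquad z_{k+1}=0,
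\end{equation}
with $k=d$. The coefficients $a,b_j$ are measurable and bounded in terms of $B$ and $\kappa$.

We now use the classical reduction of order. Let $\zeta$ be the solution of \eqref{ode} with $\zeta(0)=(1,0,\dots,0)$. If $T_0$ is small, $\zeta_0\geq1/2$ and $|\zeta|\leq2$. The functions $\tilde z_j=z_j-\zeta_jz_0/\zeta_0$ satisfy
\[
\frac{d}{ds}\frac{z_0}{\zeta_0}=\frac{a\tilde z_1}{\zeta_0},\qquad\frac{d\tilde z_j}{ds}=\tilde z_{j+1}-\frac{a\zeta_j}{\zeta_0}\tilde z_1\quad(1\leq j\leq k).
\]
Hence $(\tilde z_1,\dots,\tilde z_k)$ solves a system of the form \eqref{ode}, with $k-1$ in place of $k$ and with $a=1$.

We claim that when $a=1$, the first component of a solution of \eqref{ode} vanishes identically or has at most $k$ zeros, if $T_0$ is small. This is clear for $k=0$. The general case follows by induction from the reduction above and Rolle's theorem for the $C^1$ function $z_0/\zeta_0$.

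For the original system, the claim shows that $\tilde z_1=q_1+O(c_\delta)$ changes sign at most $d-1$ times. This proves the lemma.
\end{proof}

\subsection{Construction of the weights}
The growth rate that we have to compensate in the energy estimates is
\[
|D\log c_\delta(\rho)|=\Gamma_\delta'(\rho)|D\rho|=:\Lambda_\delta,\qquad\text{where }\ \Gamma_\delta(\rho)=\frac12\int_{\min I}^\rho\frac{|g''|}{g'+\delta^2}.
\]
By \eqref{glaeser} and \eqref{H}, with constants that depend only on $g$ and $I$,
\begin{equation}\label{Gamma}
0\leq\Gamma_\delta'\leq\frac{C}{c_\delta}\leq\frac C\delta,\qquad|\delta\,\partial_\delta\Gamma_\delta|\leq\cV_I(\delta^2)\leq C.
\end{equation}
We define
\[
\Phi_\delta(t,x)=\sup\Big\{\int_0^t\Lambda_\delta(s,\gamma(s))\,ds:\ \gamma\text{ is $\delta$-acoustic},\ \gamma(t)=x\Big\}.
\]

\begin{lemma}\label{poids}
The function $\Phi_\delta$ is Lipschitz, and almost everywhere
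\begin{equation}\label{HJ}
D\Phi_\delta\geq\Lambda_\delta+\kappa c_\delta|\n\Phi_\delta|.
\end{equation}
There is $C_0=C_0(d,g,I)$, independent of $B$ and $\kappa$, such that if $T\leq T_0(B,\kappa)$ and $\delta,\delta'\geq\e/\kappa$, then
\begin{equation}\label{voisin}
|\Phi_\delta(t,x)-\Phi_{\delta'}(t,x')|\leq C_0\quad\text{whenever }\ \delta/2\leq\delta'\leq2\delta,\ \ B|x-x'|\leq\delta.
\end{equation}
Moreover $\Phi_\delta\leq1$ for such $T$ and $\delta\geq1$.
\end{lemma}
\begin{proof}
Let $\gamma$ be $\delta$-acoustic and $\gamma'$ be $\delta'$-acoustic, with the same control, ending at $x$ and $x'$ at time $t$. Since $|c_\delta-c_{\delta'}|\leq|\delta-\delta'|$, Gronwall's lemma gives
\begin{equation}\label{courbes}
|\gamma-\gamma'|\leq e^{C\kappa BT}\big(|x-x'|+\kappa T|\delta-\delta'|\big).
\end{equation}
For fixed $\delta$, the function $\Lambda_\delta$ is bounded and Lipschitz in $x$, and acoustic curves have bounded speed. So $\Phi_\delta$ is Lipschitz in $x$, and then in $t$. Continue the curves that end at $(t,x)$ with a constant control $\omega$. This yields $D\Phi_\delta+\kappa c_\delta\,\omega\cdot\n\Phi_\delta\geq\Lambda_\delta$ at each point of differentiability, for all $|\omega|\leq1$, which is \eqref{HJ}.

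For a function $f$ on $[0,t]$, let $\operatorname{var}_df$ be the supremum of $\sum_{i=1}^d|f(s_i)-f(s_{i-1})|$ over $0\leq s_0\leq\dots\leq s_d\leq t$. The number of points being fixed, we have
\[
|\operatorname{var}_df-\operatorname{var}_d\tilde f|\leq2d\,\|f-\tilde f\|_{L^\infty}.
\]
Take $f(s)=\Gamma_\delta(\rho(s,\gamma(s)))$. By \eqref{Gamma}, $\dot f=\Gamma_\delta'D\rho+O(1)$, so $|\dot f|\leq\Lambda_\delta+C$. Conversely, $\Lambda_\delta\leq\pm\dot f+C$ with a fixed sign on each interval of Lemma \ref{oscil}. After reducing $T_0$,
\[
\Big|\int_0^t\Lambda_\delta(s,\gamma(s))\,ds-\operatorname{var}_df\Big|\leq C(B,\kappa)T\leq1.
\]
The same holds for $\gamma'$, with $\tilde f(s)=\Gamma_{\delta'}(\rho(s,\gamma'(s)))$. In the situation of \eqref{voisin}, \eqref{courbes} gives $B|\gamma-\gamma'|\leq3\delta$ if $T_0$ is small. Then \eqref{Gamma} bounds $\|f-\tilde f\|_{L^\infty}$ by a constant $C(d,g,I)$. Taking the supremum over the controls proves \eqref{voisin}. The last assertion holds because $\Lambda_\delta\lesssim B$ for $\delta\geq1$.
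\end{proof}

Let $\theta\in(0,1]$ be a second parameter, with $\kappa\geq1/\theta$. For dyadic $\la$ we set
\[
\delta_\la=(\la^{-2}+\theta^2\e^2\la^2)^{1/2},\qquad\psi_\la=c_{\delta_\la}(\rho),\qquad W_\la=e^{-2\Phi_{\delta_\la}}\leq1.
\]
Note that $\delta_\la\geq\e/\kappa$, $\delta_\la\geq1/\la$ and $1/2\leq\delta_{2\la}/\delta_\la\leq2$.

To compare $\Phi_\delta$ at two points $x$ and $y$, double $\delta$ until it exceeds $B|x-y|$, move from $x$ to $y$, and come back to $\delta$. To bound $\Phi_\delta$, double $\delta$ until it exceeds $1$. By \eqref{voisin} each step costs $C_0$. We obtain an integer $\ell_0=\ell_0(d,g,I)$ such that $W$ is temperate of order $\ell_0$ and $W_\la\gtrsim\min(1,\delta_\la)^{\ell_0}$.

The function $\psi_\la$ is uniformly Lipschitz, and $1/\la\leq\psi_\la\lesssim\la$, so $\psi$ is temperate of order $1$. We fix
\[
\ell=\ell_0+4,\qquad R=3\ell+2.
\]
The families $\la^jW_\la$ and $\la^j\psi_\la W_\la$, $|j|\leq3$, are then temperate of order $\ell$. It is essential that $\ell$ does not depend on $B,\kappa,\theta$. We also record that
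\begin{equation}\label{bas}
\e\la\lesssim\psi_\la\lesssim1,\qquad\e^2\lesssim\la^{-2}\psi_\la,\qquad(\e\la)^\ell\lesssim\psi_\la W_\la\qquad\text{when }\e\la\leq1.
\end{equation}

For $Z=(r,v)$ we define the time dependent norm
\[
\|Z\|_m^2=\sum_\la\la^{2m}\big(\|\psi_\la W_\la\Delta_\la r\|_{L^2}^2+\|W_\la\Delta_\la v\|_{L^2}^2\big).
\]
We write $\|Z\|_{m,\flat}$ when the sum is restricted to $\e\la\leq1$. Then
\begin{equation}\label{compar}
\|Z\|_{H^{m-\ell}}\lesssim\|Z\|_m,\qquad\|Z\|_{m,\flat}\lesssim\|Z\|_{H^m}.
\end{equation}

\subsection{Energy estimates and a uniform time of existence}
\paragraph{Frequencies below $1/\e$}
The principal part of the linearization of \eqref{EK} at $V$ is
\[
\cL(r,v)=\big(Dr+\rho\dv v,\ Dv+g'\n r-\e^2K\n\Delta r\big).
\]
Write $r_\la=T_\la r$, $v_\la=T_\la v$, and set
\begin{align*}
e_\la&=\rho|v_\la|^2+(g'+\la^{-2})|r_\la|^2+\e^2K|\n r_\la|^2,\\
\mathcal J_\la&=2\rho g'r_\la v_\la-2\e^2\rho K\big(v_\la\Delta r_\la-\n r_\la\dv v_\la\big).
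\end{align*}
Products of $\mathcal H$-valued functions are scalar products in $\mathcal H$. Using \eqref{bern}, we first fix $\theta$ small and then $\kappa$ large, so that
\begin{equation}\label{choix}
\psi_\la^2|r_\la|^2\leq2e_\la,\qquad|\mathcal J_\la|\leq C(\sqrt{g'}+\e\la)\,e_\la\leq\kappa\psi_\la e_\la.
\end{equation}
From now on $T_0=T_0(B)$ and $T\leq T_0$. The energies are
\[
E(Z)=\sum_{\e\la\leq1}\int W_\la^2e_\la\,dx,\qquad E_m(Z)=\sum_{|\alpha|\leq m}E(\partial^\alpha Z).
\]
By \eqref{bern} and \eqref{deriv}, $E_m(Z)\sim\|Z\|_{m,\flat}^2$. Differential inequalities for these quantities are meant in integrated form.

\begin{prop}\label{BF}
If $V$ is bounded in $L^\infty_TW^{R,\infty}$, then $\frac{d}{dt}E(Z)\lesssim\|Z\|_0^2+\|\cL Z\|_{0,\flat}^2$.
\end{prop}
\begin{proof}
Let $\cL Z=(f,h)$ and $\e\la\leq1$. Then $\cL(r_\la,v_\la)=(f_\la,h_\la)$, with
\begin{align*}
f_\la&=T_\la f-[T_\la,u]\cdot\n r-[T_\la,\rho]\dv v,\\
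h_\la&=T_\la h-[T_\la,u]\cdot\n v-[T_\la,g']\n r+\e^2[T_\la,K]\n\Delta r.
\end{align*}
In $De_\la+\dv\mathcal J_\la$ the principal terms cancel. There remain $(Dg')|r_\la|^2$, the terms containing $f_\la$ and $h_\la$, and terms bounded by
\[
C\Big(e_\la+|\n(\rho g')||r_\la||v_\la|+\la^{-2}|r_\la||\n v_\la|+\e^2|v_\la||\Delta r_\la|+\e^2|\n r_\la||\n v_\la|\Big).
\]
This is $O(e_\la)$, by \eqref{glaeser}, \eqref{bern} and $\e\la\leq1$. By \eqref{choix},
\[
|Dg'||r_\la|^2=2\Lambda_{\delta_\la}\psi_\la^2|r_\la|^2\leq4\Lambda_{\delta_\la}e_\la.
\]
Therefore
\[
De_\la+\dv\mathcal J_\la\leq(4\Lambda_{\delta_\la}+C)e_\la+C\mathcal S_\la,\qquad\mathcal S_\la=\psi_\la^2\big(|f_\la|^2+\la^{-2}|\n f_\la|^2\big)+|h_\la|^2.
\]
Multiply by $W_\la^2=e^{-4\Phi_{\delta_\la}}$ and integrate. With the bound \eqref{choix} on the flux,
\[
\frac{d}{dt}\int W_\la^2e_\la\leq4\int W_\la^2e_\la\big(\Lambda_{\delta_\la}+\kappa\psi_\la|\n\Phi_{\delta_\la}|-D\Phi_{\delta_\la}\big)+C\int W_\la^2(e_\la+\mathcal S_\la).
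\]
The first integral on the right is nonpositive by \eqref{HJ}.

It remains to sum $\int W_\la^2\mathcal S_\la$ over $\e\la\leq1$. The terms $T_\la f$ and $T_\la h$ give $\|\cL Z\|^2_{0,\flat}$. Each commutator gains a factor $1/\la$ by Lemma \ref{produit}, and $\n[T_\la,b]=[T_\la,\n b]+[T_\la,b]\n$. Together with the first two inequalities in \eqref{bas}, this bounds the contributions of the commutators with $u$, $\rho$ and $K$ by $\|Z\|_0^2$.

For $b=g'(\rho)$, Taylor's formula, \eqref{glaeser} and $\psi_\la\geq1/\la$ give
\[
|b(x)-b(y)|\lesssim\psi_\la(y)|x-y|+|x-y|^2\lesssim\la^{-1}\psi_\la(y)(1+\la|x-y|)^2.
\]
So Lemma \ref{produit} applies with $w_\la=W_\la$ and $w'_\la=\psi_\la W_\la/\la$, and the contribution of $[T_\la,g']\n r$ is also bounded by $\|Z\|_0^2$.
\end{proof}

We say that a pair $(f,h)$ is a \emph{remainder of order $m$} in $Z=(r,v)$ if $f$ is a sum of terms $b\,\partial^\beta r$ and $b\,\partial^\beta v$ with $|\beta|\leq m$, and $h$ is a sum of terms
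\[
b\,\partial^\beta v,\ \ b\,g''\partial^\beta r\ \ (|\beta|\leq m),\qquad b\,\partial^\beta r\ \ (|\beta|\leq m-1),\qquad\e^2b\,\partial^\beta r\ \ (|\beta|\leq m+2),
\]
where all the coefficients $b$ are bounded in $W^{R,\infty}$. In that case $\|(f,h)\|_{0,\flat}\lesssim\|Z\|_m$. This follows from the first point of Lemma \ref{produit}, from \eqref{deriv} and \eqref{bas}, and from $|g''|+1/\la\lesssim\psi_\la$. Applying Proposition \ref{BF} to $\partial^\alpha Z$ gives the next statement.

\begin{coro}\label{BFm}
If $V$ is bounded in $L^\infty_TW^{R,\infty}$, and $\cL\partial^\alpha Z-\partial^\alpha F$ is a remainder of order $m$ in $Z$ for all $|\alpha|\leq m$, then
\[
\frac{d}{dt}E_m(Z)\lesssim\|Z\|_m^2+\|F\|_{m,\flat}^2.
\]
\end{coro}

\paragraph{Frequencies above $1/\e$}
Here capillarity controls the density and no weight $W_\la$ is needed. The next lemma is a variant of the gauge estimates of \cite{BDD,BC,AV}. We prove it because we need it without a lower bound on $g'$. Set $\mathcal N_s=\|(\rho-\rho_\infty,u,\e\n\rho)\|_{H^s}$.

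\begin{lemma}\label{HF}
Let $s=2j+1\geq5$, and let $V\in V_\infty+C([0,T],H^\infty)$ be bounded in $L^\infty_TW^{j+2,\infty}$. There is a function $\mathcal E_s(t)\geq0$ such that
\[
\mathcal E_s+\Big|\frac{d\mathcal E_s}{dt}\Big|\lesssim\mathcal N_s^2\lesssim\mathcal E_s+\sum_{\e\la\leq1}\la^{2s}\|\Delta_\la(\rho-\rho_\infty)\|_{L^2}^2.
\]
\end{lemma}
\begin{proof}
We write $\equiv$ for equality up to terms that are $O(\mathcal N_s)$ in $L^2$. The products below contain at most $s+3$ derivatives in total, so all their factors but one are bounded. Let $S=\Delta^j\rho$ and
\[
\Sigma=-DS=\mathcal B(\rho,u),\qquad\mathcal B(\rho,u):=\Delta^j\dv(\rho u)-u\cdot\n\Delta^j\rho.
\]
The bilinear form $\mathcal B(\rho,u)$ equals $\rho\Delta^j\dv u$ plus products of derivatives of $\rho$ and $u$ of orders between $1$ and $s-1$. With $G$ as in the proof of Lemma \ref{oscil}, it follows that
\[
D\Sigma\equiv\mathcal B(\rho,Du)\equiv-\rho\Delta^{j+1}G-s\n\rho\cdot\n\Delta^jG.
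\]
By the Leibniz rule,
\[
\Delta^{j+1}G\equiv g'\Delta S-\e^2\big(K\Delta^2S+(s+2)\n K\cdot\n\Delta S\big),\qquad\n\Delta^jG\equiv-\e^2K\n\Delta S.
\]
The gauge $\varphi=\rho^{s/2-1}K^{s/2}$ satisfies $2\n(\varphi\rho K)=\varphi\big((s+2)\rho\n K+sK\n\rho\big)$. Hence
\[
\varphi D\Sigma+\dv(\varphi\rho g'\n S)-\e^2\Delta(\varphi\rho K\Delta S)\equiv0.
\]
We also have $D\n S\equiv-\n\Sigma$, $\e D\Delta S\equiv-\e\Delta\Sigma$ and $D\Delta^j\curl u\equiv0$. Define
\[
\mathcal E_s=\mathcal N_0^2+\int\varphi\big(\Sigma^2+\rho g'|\n S|^2+\e^2\rho K|\Delta S|^2\big)+|\Delta^j\curl u|^2\,dx.
\]
In $d\mathcal E_s/dt$ the terms displayed above cancel after integration by parts. The derivative of $\mathcal N_0^2$ is bounded directly from the equations. This gives the first inequality.

The energy controls $\Delta^j\curl u$ and $\e\Delta^{j+1}\rho$ in $L^2$, and $\Delta^j\dv u$ up to $O(\mathcal N_{s-1})$. The bound on $\e\Delta^{j+1}\rho$ also controls the frequencies $\la>1/\e$ of $\rho$ in $H^s$. Interpolating $\mathcal N_{s-1}$ between $\mathcal N_0$ and $\mathcal N_s$ gives the second inequality.
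\end{proof}

\begin{prop}\label{uniforme}
There is $L_0=L_0(d,g,I)$ with the following property. For each $A$ there are $B$ and $0<T\leq T_0(B)$ such that, if $0<\e\leq1$ and
\[
V_0\in V_\infty+H^\infty,\qquad\|V_0\|_{H^{L_0}}\leq A,\qquad\operatorname{dist}(\rho_0(\R^d),\R\setminus I)\geq1/A,
\]
then the solution of \eqref{EK} exists on $[0,T]$ and satisfies \eqref{cadre}. Its density stays at distance at least $1/(2A)$ from $\R\setminus I$, and for all $m\in\N$,
\[
\|V\|_{L^\infty_TH^m}\leq C\big(m,A,\|V_0\|_{H^{m+L_0}}\big).
\]
\end{prop}
\begin{proof}
Given $m$, let $s$ be the odd number in $\{m+\ell,m+\ell+1\}$, and set $k(m)=R+(s+3)/2$. Suppose first that \eqref{cadre} holds, that $T\leq T_0(B)$, and that $V$ is bounded in $L^\infty_TW^{k(m),\infty}$.

For $|\alpha|\leq m$, $\cL\partial^\alpha(V-V_\infty)$ is a remainder of order $m$ in $V-V_\infty$. To see this, apply $\partial^\alpha$ to \eqref{EK}, and single out in each product the derivative of highest order. The other factors have order at most $(m+3)/2$, so they are bounded in $W^{R,\infty}$. Only the pressure requires care. The difference $\partial^\alpha\n g(\rho)-g'\partial^\alpha\n\rho$ is a sum of terms
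\[
g^{(i)}(\rho)\,\partial^{\beta_1}\rho\cdots\partial^{\beta_i}\rho,\qquad i\geq2,\quad|\beta_1|,\dots,|\beta_i|\geq1,\quad|\beta_1|+\dots+|\beta_i|\leq m+1.
\]
For $i=2$ they carry the factor $g''$. For $i\geq3$ all the orders are at most $m-1$.

Set $\mathcal E=E_m(V-V_\infty)+\e^{2(s-m)}\mathcal E_s$. Corollary \ref{BFm} and Lemma \ref{HF} give
\[
\frac{d\mathcal E}{dt}\lesssim\|V\|_m^2+\e^{2(s-m)}\mathcal N_s^2.
\]
Since $s-m\geq\ell$, the last inequality in \eqref{bas} and Lemma \ref{HF} show that $\e^{2(s-m)}\mathcal N_s^2\lesssim\mathcal E$. For $\e\la>1$ we have $W_\la\leq1$ and $\psi_\la\lesssim\e\la$, so
\[
\|V\|_m^2\lesssim\|V\|_{m,\flat}^2+\e^{2(s-m)}\mathcal N_s^2\lesssim\mathcal E.
\]
By Gronwall's lemma and \eqref{compar},
\begin{equation}\label{apriori}
\|V\|_{L^\infty_TH^{m-\ell}}\leq C\big(m,B,\|V\|_{L^\infty_TW^{k(m),\infty}}\big)\,\|V_0\|_{H^{m+\ell+2}}.
\end{equation}

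This estimate loses a fixed number of derivatives, but $k(m)=m/2+O(1)$. We can thus fix $m_0$ such that $k(m+1)+d+3\leq m-\ell$ for all $m\geq m_0$. Set $L_0=m_0+2\ell+2$, and choose $B=B(A)$ with $\|V_0\|_{W^{k(m_0),\infty}}\leq B-1$.

As long as $t\leq T_0(B)$, $\rho\in I$ and $\|V\|_{W^{k(m_0),\infty}}\leq B$, estimate \eqref{apriori} and the equations bound $\partial_tV$ in $W^{k(m_0),\infty}$ by a constant $C(A)$. A continuity argument and the continuation criterion of Section \ref{secnot} then give the time $T=T(A)$. The higher norms are bounded on the same interval, by \eqref{apriori} and induction on $m\geq m_0$.
\end{proof}

\subsection{Difference estimates}
Let $V$ solve \eqref{E\detokenize{}K} and satisfy \eqref{cadre}, with $T\leq T_0(B)$. Assume that $V$ is bounded in $L^\infty_TW^{m+R+3,\infty}$. Then for any $Z=(r,v)$ and $|\alpha|\leq m$, the difference $\cL\partial^\alpha Z-\partial^\alpha(\cF_\e'(V)Z)$ is a remainder of order $m$ in $Z$. Indeed the linearized pressure is $\n(g'r)$, and in $\partial^\alpha\n(g'r)-g'\partial^\alpha\n r$ the derivatives of $r$ of order $|\alpha|$ carry the factor $g''$. The other terms are clear. Corollary \ref{BFm} gives
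\begin{equation}\label{lineaire}
\frac{d}{dt}E_m(Z)\lesssim\|Z\|_m^2+\|\cF_\e'(V)Z\|_{m,\flat}^2.
\end{equation}
We denote by $\|Z\|_{m,\sharp}^2=\sum_{\e\la>1}\la^{2m+2}\|\Delta_\la Z\|_{L^2}^2$ the high frequency tail of $Z$. It vanishes if $\e=0$.

\begin{prop}\label{diff}
Let $V$ be as above, with $m\geq\ell+d+3$. Let $V^{\app}$ be any function with density in $I$, and assume that $V$ and $V^{\app}$ are bounded in $L^\infty_TH^{m+3}$. Then $Z=V-V^{\app}$ satisfies
\[
\|Z\|_{L^\infty_TH^{m-\ell}}\lesssim\|Z(0)\|_{H^m}+\|\cF_\e(V^{\app})\|_{L^\infty_TH^m}+\sup_{[0,T]}\|Z\|_{m,\sharp}.
\]
\end{prop}
\begin{proof}
By Taylor's formula, $\cF_\e'(V)Z=\mathcal Q-\cF_\e(V^{\app})$, where $\mathcal Q$ is quadratic in the derivatives of $Z$ of order at most $3$. The tame product rule and \eqref{compar} give
\[
\|\mathcal Q\|_{m,\flat}\lesssim\|\mathcal Q\|_{H^m}\lesssim\|Z\|_{W^{3,\infty}}\|Z\|_{H^{m+3}}\lesssim\|Z\|_{H^{m-\ell}}\lesssim\|Z\|_m.
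\]
Moreover $\|Z\|_m^2\lesssim E_m(Z)+\|Z\|_{m,\sharp}^2$. We conclude by \eqref{lineaire} and Gronwall's lemma.
\end{proof}

\subsection{BKW analysis and proof of convergence}
\begin{proof}[Proof of Proposition \ref{existapp} and Theorem \ref{main}]
We take $L$ large in terms of $d,\ell,L_0$. Uniqueness for \eqref{Euler} follows from Proposition \ref{diff} with $\e=0$, applied on successive short intervals. Uniqueness for \eqref{cascade} follows from \eqref{lineaire}.

Choose $A$ such that $V_0^0$ satisfies the two inequalities assumed in Proposition \ref{uniforme} with $A/2$ in place of $A$. Let $T=T(A)$. For small $\e$, the data of $V_\e$ satisfy these inequalities with $A$.

\paragraph{Smooth data} Assume first that the hypotheses hold for every $n$. By Proposition \ref{uniforme}, $V_\e$ and $\partial_tV_\e$ are bounded in $L^\infty_TH^m$ for all $m$. By Ascoli's theorem, a subsequence converges locally, with all its space derivatives, to a solution $V^0\in V_\infty+C([0,T],H^\infty)$ of \eqref{Euler}. This solution satisfies the same bounds.

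Suppose that smooth $V^0,\dots,V^k$ are constructed, with $k\leq N$, and let $V^{\app}=\sum_0^k\e^jV^j$. Then $\cF_\e(V^{\app})=O(\e^{k+1})$ in every $H^m$. The tail of a family that is bounded in $H^\infty$ is smaller than any power of $\e$. So Proposition \ref{diff} shows that $\e^{-k-1}(V_\e-V^{\app})$ is bounded in every $L^\infty_TH^m$. By the equations, so is its time derivative. If $k<N$, a limit point of this family is a smooth solution $V^{k+1}$ of \eqref{cascade} with datum $V_0^{k+1}$. If $k=N$, we have the required estimate.

The estimate at time $T$ is the hypothesis needed to start again from that time. If $V^0$ is smooth on $[0,T_1]$, we may take for $I_0$ an interval that contains all the values of its density. The successive time steps are then bounded from below, and we reach $T_1$ after finitely many of them. This proves the last assertion of Theorem \ref{main}.

\paragraph{The count of derivatives} We keep smooth data and the first time step, and we show that the constants depend only on the $H^n$ bounds. The functions $V_\e$ and $V^0$ are bounded in $H^{n-L_0}$. They are thus bounded in $W^{m+R+3,\infty}$, where $m=n-L_0-d-R-3$.

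Consider the norms $\|\cdot\|_m$ attached to $V^0$, with $\e=0$. We claim that $\|V^k\|_{m-2k}\lesssim1$ for $k\leq N$. This holds for $k=0$. Assume it for all $j<k$, and call $|\beta|+2j$ the degree of $\partial^\beta V^j$. Since $\psi_\la\geq1/\la$, a factor $\partial^\beta V^j$ of degree between $1$ and $m-1$ is bounded for the norm $\|\cdot\|_W$. By \eqref{compar}, a factor of degree at most $m-\ell-R-d$ is bounded in $W^{R,\infty}$.

Let $|\alpha|\leq m-2k$. Then $\partial^\alpha F^k$ is a sum of products of such factors, with coefficients that are smooth functions of $V^0$. The products that come from capillarity have total degree at most $|\alpha|+2(k-2)+3\leq m-1$. The other ones have total degree at most $m+1$, and contain at least two factors with $j\geq1$. In both cases every factor has degree at most $m-1$, and all but one have degree at most $(m+1)/2\leq m-\ell-R-d$. By Lemma \ref{produit}, $\|F^k\|_{m-2k}\lesssim1$. Now \eqref{lineaire} proves the claim.

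In particular $V^k$ is bounded in $H^{m-2k-\ell}$: the loss $\ell$ does not accumulate along the expansion. Set $m'=m-2N-\ell-3$ and $V^{\app}=\sum_0^N\e^kV^k$. Then $V^{\app}$ is bounded in $H^{m'+3}$, and $\cF_\e(V^{\app})=O(\e^{N+1})$ in $H^{m'}$. For the tail,
\[
\|V_\e-V^{\app}\|_{m',\sharp}\lesssim\e^{N+1}\Big(\|V_\e\|_{H^{m'+N+2}}+\sum_{k=0}^N\|V^k\|_{H^{m'+N+2-k}}\Big)\lesssim\e^{N+1}.
\]
Proposition \ref{diff} gives $V_\e-V^{\app}=O(\e^{N+1})$ in $L^\infty_TH^{m'-\ell}$. Finally $m'-\ell>n-2N-L$ if $L$ is large.

\paragraph{Data in $H^n$} Mollify all the data with a nonnegative kernel. The time $T$, the admissible range of $\e$ and the bounds just proved do not depend on the mollification. We remove it by Ascoli's theorem, at fixed $\e$. The limits solve \eqref{EK}, \eqref{Euler} and \eqref{cascade}, and they inherit the estimates by lower semi-continuity. Continuity in time, in the stated spaces, follows from the equations and interpolation.
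\end{proof}

\section{Analysis when assumption (H) fails}\label{secsans}
\subsection{An oscillating pressure law}
We prove Theorem \ref{contre}. In a uniform expansion, the oscillations of $g'$ become oscillations in time of the sound speed. They can then amplify a sound wave by parametric resonance. The resonant coefficient below is of the kind used in \cite{CS,CJS}. The passage from linear to nonlinear growth follows the method of Grenier \cite{Gr2}.

Consider plane flows $(\rho(t,x_1),u(t,x_1)e_1)$. In terms of $\tau=1/\rho$ and of the mass Lagrangian coordinate $y$, \eqref{Euler} reads
\begin{equation}\label{psys}
\partial_t\tau=\partial_yu,\qquad\partial_tu=a(\tau)\partial_y\tau,\qquad a(\tau)=\rho^3g'(\rho).
\end{equation}

\paragraph{A resonant coefficient}
For small $\beta>0$, set
\[
Q(\sigma)=1+4\beta\sin2\sigma-4\beta^2\cos^4\sigma,\qquad\phi(\sigma)=\cos\sigma\,\exp\big(\beta\sigma+\tfrac\beta2\sin2\sigma\big).
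\]
A direct computation gives $\phi''+Q\phi=0$. The mean value of $(Q')_+/(2Q)$ is $4\beta/\pi+O(\beta^2)$. We fix $\beta$ so that this mean is at most $3\beta/2$, and $1/2\leq Q\leq2$. For integers $j\geq3$ and $s>0$, let
\[
A_j(s)=s^{-2}\big(j^2Q(j\log s)+\tfrac14\big),\qquad\phi_j(s)=\sqrt s\,\phi(j\log s).
\]
Then $\phi_j''+A_j\phi_j=0$, and for $0<s\leq S$,
\begin{equation}\label{moyenne}
\int_s^S\frac{(A_j')_+}{2A_j}\leq\int_{j\log s}^{j\log S}\frac{(Q')_+}{2Q}\leq\frac32\beta j\log\frac Ss+C.
\end{equation}
Choose an increasing sequence $S_j\geq4^j$ with $j\log S_j\in2\pi\N$, and set $\alpha_j=S_j^{-\sqrt j}$. We take $S_j$ so large that $\Theta\geq j^2$ on $(0,\alpha_j]$.

\paragraph{The pressure law}
Let $\chi_j$ be smooth, equal to $1$ on $[1/2,2S_j]$ and supported in $[1/4,3S_j]$. We take it monotone on the two remaining intervals, with derivatives bounded independently of $j$. Define
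\[
a(\tau)=\sum_{j\geq3}\alpha_j^2\,(\chi_jA_j)\big(\nu_j(\tau-\tau_j)\big),\qquad\tau_j=1+4^{-j},\quad\nu_j=4^jS_j.
\]
The supports are disjoint. The $C^k$ norm of the $j$-th term is $O(\alpha_j^2j^{k+2}\nu_j^k)$, which is summable. So $a$ is smooth and nonnegative, and it defines $g'$ through \eqref{psys}.

On the $j$-th support, in the variable $s=\nu_j(\tau-\tau_j)$, we have
\[
a\sim\alpha_j^2j^2s^{-2}\chi_j,\qquad|\partial_sa|\lesssim\alpha_j^2j^2s^{-2}|\chi_j'|+ja/s.
\]
The variation of $\eta/(a+\eta)$ there is thus $O\big(j\min(1,j^2\alpha_j^2/\eta)\big)$. Since $g'=\tau^3a$,
\[
\cV_I(\eta)\lesssim1+\sum_jj\min(1,j^2\alpha_j^2/\eta)\lesssim1+\sum_{j:\ \alpha_j>\eta}j\lesssim\Theta(\eta).
\]

\paragraph{The datum}
Fix $j$, set $\la_j=2^jS_j/\alpha_j$, and make the change of variables
\[
s=1+2^jS_jt,\qquad z=\la_jy,\qquad\tau=\tau_j+\frac{s+w}{\nu_j},\qquad u=2^{-j}y+\frac{\alpha_j}{\nu_j}q.
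\]
As long as $1\leq s\leq S_j$ and $|w|<1/2$, \eqref{psys} is equivalent to the strictly hyperbolic system
\begin{equation}\label{reduit}
\partial_sw=\partial_zq,\qquad\partial_sq=A_j(s+w)\partial_zw.
\end{equation}
These values of $s$ correspond to times $t\leq2^{-j}$. The linearization of \eqref{reduit} at $0$ has the solution
\[
(\bar w,\bar q)=S_j^{-\beta j-7/2}\big(\phi_j(s)\cos z,\ \phi_j'(s)\sin z\big).
\]
On the unit ball centered at $x^j=10je_1$, we define $V_0$ as the plane flow given by $(w,q)=(\bar w,\bar q)$ at $s=1$, with $y=0$ at $x^j$. We connect it to $V_\infty$ by a fixed cut-off in the ball of radius $2$, and set $V_0=V_\infty$ outside these balls. For each $m$ we have $S_j^{-\beta j}\la_j^m=O(2^{-j})$. So the $j$-th piece is $O(2^{-j})$ in $H^m$, and $V_0\in V_\infty+H^\infty$.

\begin{proof}[End of the proof of Theorem \ref{contre}]
Suppose that $V\in W^{1,\infty}([0,T]\times\R^d)$ solves \eqref{Euler} with datum $V_0$. Take $j$ large, and write $S=S_j$, $A=A_j$. The constants below do not depend on $j$.

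Let $(w,q)$ be the $2\pi$-periodic solution of \eqref{reduit} that equals $(\bar w,\bar q)$ at $s=1$. We consider it as long as it is smooth, $s\leq S$, $|w|<1/2$ and $|q|<S$. The associated plane flow has a positive sound speed, and its characteristic speeds are at most $1$ for $|x-x^j|\leq1$. It therefore coincides with $V$ for $|x-x^j|\leq1/2$. This is the usual $L^2$ estimate on a cone \cite{BS}, with the symmetrizer evaluated on the plane flow, and it only requires $V$ to be Lipschitz.

This ball contains a full period in $z$, and $w,q$ have mean zero. The Lipschitz bound on $V$ then gives
\begin{equation}\label{petit}
|w|+|\partial_zw|\lesssim\nu_j/\la_j=2^jS^{-\sqrt j}=o(S^{-3}),\qquad|q|+|\partial_zq|\lesssim2^j=o(S).
\end{equation}
A smooth solution of \eqref{reduit} persists as long as it stays Lipschitz and uniformly hyperbolic. So $(w,q)$ exists and satisfies \eqref{petit} up to $s=S$.

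Set $\tilde w=w-\bar w$, $\tilde q=q-\bar q$ and $\bar A=A(s+\bar w)$. Then $\partial_s\tilde w=\partial_z\tilde q$ and
\[
\partial_s\tilde q=\bar A\,\partial_z\tilde w+\big(A(s+w)-\bar A\big)\partial_zw+\big(\bar A-A(s)\big)\partial_z\bar w.
\]
On $[1/2,2S]$ we have $A\geq S^{-2}$, $|A'|\lesssim j^3$, $|A'/A|\lesssim j$ and $|(A'/A)'|\lesssim j^2$. On $[1,S]$ we have
\[
|\bar w|+|\partial_z\bar w|\lesssim S^{-3}(s/S)^{\beta j},\qquad|\partial_s\bar w|\lesssim jS^{-3}.
\]
With \eqref{petit}, the energy $Y=\big(\int_0^{2\pi}\bar A\tilde w^2+\tilde q^2\,dz\big)^{1/2}$ therefore satisfies $Y(1)=0$ and
\[
Y'\leq\Big(\frac{(A')_+}{2A}(s)+Cj^3S^{-2}\Big)Y+Cj^3S^{-6}(s/S)^{2\beta j}.
\]
By \eqref{moyenne}, the amplification between $s$ and $S$ is at most $C(S/s)^{3\beta j/2}$. It is absorbed by the factor $(s/S)^{2\beta j}$, so $Y(S)\lesssim j^3S^{-5}$. Hence $\|\tilde w(S)\|_{L^2}\lesssim j^3S^{-4}=o(S^{-3})$. But $\bar w(S)=S^{-3}\cos z$, so $\|w(S)\|_{L^2}\gtrsim S^{-3}$. This contradicts \eqref{petit}.
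\end{proof}

\subsection{Comparison with non monotone pressure laws}
\begin{proof}[Proof of Corollary \ref{analytique}]
If $g$ is analytic, $g'$ is piecewise monotone on compact intervals. So $g'\geq0$ implies \eqref{H}, and Theorem \ref{main} gives the second property.

The converse is Hadamard's classical argument, see also \cite{Me}. Suppose that $g'(\rho_*)<0$. Take $u_0=0$, and a density $\rho_0\in\rho_\infty+C_c^\infty$ such that $\rho_0(0)=\rho_*$ and $\rho_0$ is not analytic at $0$. If the second property held, the limit would be a smooth solution of \eqref{Euler} on $[0,T]$. It extends to a smooth solution on $[-T,T]$, with $\rho$ even and $u$ odd in time. Its vorticity vanishes, so $u=\n\phi$ with $\phi=-\int_0^t(|u|^2/2+g(\rho))\,ds$.

Near the origin, $\rho=g^{-1}(-\partial_t\phi-|\n\phi|^2/2)$ is an analytic function of the first derivatives of $\phi$. The conservation of mass becomes
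\[
\partial_t^2\phi+2\n\phi\cdot\n\partial_t\phi+\n^2\phi(\n\phi,\n\phi)-\rho g'(\rho)\Delta\phi=0.
\]
This equation is elliptic in $(t,x)$, since $g'(\rho)<0$. Smooth solutions of analytic elliptic equations are analytic \cite{Mo}. Hence $\rho_0$ is analytic at $0$, a contradiction.
\end{proof}

\end{document}
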